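# Higher spin fields of arbitrary mass from Killing spinors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a Killing spinor with a nonzero Killing Dirac current generates solutions of the Rarita-Schwinger and Fierz-Pauli systems of every spin, in every dimension $n\ge4$ and every signature. These solutions are global, nonzero and polynomial in the spinor and its currents, and they need no algebraic constraint. We also show that, near a generic point, the Rarita-Schwinger system of every half-integer spin and every mass has infinitely many independent solutions. On Einstein manifolds the same holds for the Fierz-Pauli system. The results apply to every Lorentzian manifold of negative scalar curvature that admits a Killing spinor. The spin-3/2 field previously proposed under a vanishing trace constraint is found to be identically zero, and we give its replacement in closed form.

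## I. INTRODUCTION

A field of high spin obeys a wave equation together with trace and divergence conditions. On a curved background these form an overdetermined system, whose integrability conditions involve the Weyl tensor [1]. Even with curvature couplings, full compatibility places strong restrictions on the background [2]. It is therefore not clear that a given curved spacetime carries any solution of high spin.

Açık [3] used Killing spinors and their bilinears to solve several field equations of spin at most one. He also proposed a Rarita-Schwinger field of spin 3/2 and mass $-\lambda n$, where $\lambda$ is the Killing number, subject to the vanishing trace constraint $\sum_a V_a.\psi_a=0$. He asked in which Lorentzian dimensions this constraint holds, and for a general treatment of higher spin fermions.

We work under the hypotheses of that construction, without the constraint. Theorem 1 gives a global nonzero field of every spin, with mass $\lambda(n+2s)$ for spin $s+\frac12$. Theorem 2 gives an infinite-dimensional space of local solutions for every spin and every mass. We also show that the field of [3] vanishes whenever its constraint holds, and that the hypothesis on the current cannot be dropped from Theorem 1.

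Later constructions of spin-3/2 fields in this framework concern Ricci-flat backgrounds [4] and plane waves [5]. For arbitrary spin there is a full theory in constant curvature [6], and higher spin analogues of Killing spinors are known in dimension three [7]. Modes of spin at most two built with Killing spinors are familiar in Kaluza-Klein supergravity [8, 9], and massive spin-2 AdS waves are known [10]. We do not claim these low spin cases. To our knowledge, neither theorem was known for arbitrary spin in nonconstant curvature.

Several of our tools are borrowed. The cone correspondence is due to Bär [11]; see [12] for forms and spinor-valued forms. Leitner [13] used the 2-form on the cone to study Lorentzian Killing spinors. The description of higher spin fields by homogeneous fields in one more dimension goes back to Fronsdal [14], and the projection we use is the Fischer decomposition of Clifford analysis [15]. Lemma 3 is close to the polynomial description of normal solutions in [16]. Section IV A follows the idea of Robinson's theorem, whose higher-dimensional versions treat massless fields in symmetric powers of the spin representation [17].

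Section II fixes the equations and transfers them to the cone. Section III constructs the global fields and discusses the vanishing trace constraint. Section IV treats arbitrary masses.

## II. PRIMITIVE EQUATIONS AND THE CONE

Let $(M,g)$ be a connected, oriented and time-oriented spin manifold of dimension $n\ge4$ and any signature, with complex spinor bundle $S$. We identify vectors with covectors and use the convention $X.X=g(X,X)$. The dual frames are $\{X_a\}$ and $\{e^a\}$.

Throughout the paper, $\psi\neq0$ is a Killing spinor,
$$\nabla_X\psi=\lambda X.\psi,\qquad \lambda\ne0. \tag{1}$$
The scalar curvature is then $-4\lambda^2n(n-1)$. We also assume that there is a nonzero pair, consisting of a 1-form $V$ and a 2-form $B$, satisfying the primitive equations
$$\nabla_XV=2\lambda\, i_XB,\qquad \nabla_XB=2\lambda\, X\wedge V. \tag{2}$$
These are the equations of the Dirac currents used in Section IV of [3].

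In signature $(-,+,\dots,+)$ with negative scalar curvature, such a pair always exists. Here $\lambda$ is real. The standard Hermitian product satisfies $(X.\phi,\phi')=-(\phi,X.\phi')$, and $i(\phi,X.\phi)>0$ for $\phi\neq0$ and future timelike $X$. Put
$$V(X)=i(\psi,X.\psi),\qquad B(X,Y)=-i(\psi,(X\wedge Y).\psi).$$
Then $V\ne0$. Equations (2) follow from (1), together with $[X,Y]=2X\wedge Y$ and $[Z,X\wedge Y]=2i_Z(X\wedge Y)$ for Clifford commutators.

***The field equations***: A *Rarita-Schwinger field* of spin $s+\frac12$ and mass $m$ is a spinor-valued symmetric tensor $\Psi$ of rank $s$ with
$$\not\!D\Psi:=e^a.\nabla_{X_a}\Psi=m\Psi,\qquad e^a.\Psi(X_a,\dots)=0. \tag{3}$$
For $s=1$ this is the system of [3]. The Clifford trace of the first equation shows that $\Psi$ is divergence free. A *Fierz-Pauli field* of spin $s$ is a symmetric tensor $h$ of rank $s$ with
$$\Box h:=\nabla^a\nabla_ah=\mu h,\qquad \operatorname{div}h=0,\qquad \operatorname{tr}h=0. \tag{4}$$

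***The cone***: Rescale $g$ so that $4\lambda^2=-\varepsilon$ with $\varepsilon=\pm1$. Let $C=\mathbb R_+\times M$ carry the metric $\langle\,,\rangle=\varepsilon\,dr^2+r^2g$. Write $\nu=\partial_r$, and $\hat Y=Y/r$ for $Y\in TM$. The fields $\nu$ and $\hat Y$ are parallel along the rays, and
$$\hat\nabla_X\nu=\hat X,\qquad \hat\nabla_X\hat Y=\widehat{\nabla_XY}-\varepsilon g(X,Y)\nu. \tag{5}$$
The Euler field $E=r\nu$ therefore satisfies
$$\hat\nabla E=\mathrm{Id},\qquad \hat R(\cdot,\cdot)E=0. \tag{6}$$

Let $\hat S$ be the pullback of $S\oplus S$. We call its two summands even and odd. Define
$$c(\hat X)(\phi_+,\phi_-)=(X.\phi_-,X.\phi_+),\qquad c(\nu)(\phi_+,\phi_-)=2\varepsilon\lambda(\phi_-,-\phi_+),$$
$$\hat\nabla_X=\nabla_X+\tfrac\varepsilon2c(\hat X)c(\nu),\qquad \hat\nabla_\nu=\partial_r .$$
This is a Clifford module, and (5) shows that $c$ is parallel. Explicitly,
$$\hat\nabla_X(\phi_+,\phi_-)=(\nabla_X\phi_+-\lambda X.\phi_+,\ \nabla_X\phi_-+\lambda X.\phi_-),$$
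so $\Phi=(\psi,0)$ is parallel.

Define a 2-form on $C$ by $\omega(\nu,\hat Y)=V(Y)$ and $\omega(\hat Y,\hat Z)=2\lambda B(Y,Z)$. By (5),
$$(\hat\nabla_X\omega)(\nu,\hat Y)=(\nabla_XV-2\lambda i_XB)(Y),$$
$$(\hat\nabla_X\omega)(\hat Y,\hat Z)=(2\lambda\nabla_XB+\varepsilon X\wedge V)(Y,Z).$$
Thus solutions of (2) correspond exactly to parallel 2-forms on $C$.

A field $A$ on an open subset of $C$ is *tangent* if $i_EA=0$. It has *degree* $k\in\mathbb C$ if $\hat\nabla_EA=kA$. We identify $M$ with $\{r=1\}$.

**Lemma 1.** *Let $\hat\Psi$ and $\hat h$ be tangent symmetric fields of rank $s$ and degree $k$.*

*(a) Suppose $\hat\Psi$ is $\hat S$-valued, has zero Clifford trace and solves the massless Dirac equation on $C$. Its restriction to $M$ solves (3), with $m=\lambda(n+2k)$ if $\hat\Psi$ is even and $m=-\lambda(n+2k)$ if it is odd.*

*(b) Suppose $\hat h$ is trace free, divergence free and $\hat\Box\hat h=0$. Its restriction solves (4) with $\mu=4\lambda^2\big(k(k+n-1)-s\big)$.*

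*Proof.* Evaluate at $r=1$ on arguments tangent to $M$. By tangency, the $\nu$-term of (5) does not contribute to first derivatives, and traces and divergences restrict to those of $M$.

For $\hat\Psi=(\Psi,0)$, the Dirac operator gives
$$(0,\not\!D\Psi-n\lambda\Psi)+\varepsilon k\,c(\nu)(\Psi,0)=\big(0,\not\!D\Psi-\lambda(n+2k)\Psi\big).$$
For $\hat\Psi=(0,\Psi)$ it gives $(\not\!D\Psi+\lambda(n+2k)\Psi,0)$.

For (b), tangency gives $(\hat\nabla_X\hat h)(\nu,\dots)=-h(X,\dots)$. Hence
$$(\hat\nabla^2_{X,X}\hat h)(Y_1,\dots,Y_s)=(\nabla^2_{X,X}h+\varepsilon k\,g(X,X)h)(Y_1,\dots,Y_s)-\varepsilon\sum_i g(X,Y_i)\,h(Y_1,\dots,X,\dots,Y_s),$$
with $X$ in the $i$-th slot. Take the trace over $X$ and add $\varepsilon\hat\nabla^2_{\nu,\nu}\hat h=\varepsilon k(k-1)\hat h$. The result is $\Box h+\varepsilon(k(k+n-1)-s)h=0$. ∎

## III. GENERATION OF FIELDS OF ARBITRARY SPIN

We write symmetric tensors as polynomials in a vector $u$. Let $W$ be a complexified tangent space of $C$, and let $\mathcal P$ be the space of spinor-valued polynomials in $(x,u)\in W\oplus W$. Let $D_x$ and $D_u$ be the flat Dirac operators in $x$ and $u$, and let $T=x\cdot\partial_u$. Put
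$$\mathcal M=\ker D_x\cap\ker D_u,\qquad \mathcal I=c(x)\mathcal P+c(u)\mathcal P.$$
For scalar polynomials, let $\mathcal M^0$ be the joint kernel of $\partial_x^2$, $\partial_x\cdot\partial_u$ and $\partial_u^2$. Let $\mathcal I^0$ be the ideal generated by $\langle x,x\rangle$, $\langle x,u\rangle$ and $\langle u,u\rangle$.

Let $\mathcal Z$ be the set of pairs $(x,u)$ that span a totally null 2-plane. Since $\dim W\ge5$, Witt's theorem shows that $\mathcal Z$ is a single orbit of $SO(W)$, hence a connected complex manifold. A product of polynomials that are nonzero on $\mathcal Z$ is therefore nonzero on $\mathcal Z$.

The bivectors $x\wedge u$ with $(x,u)\in\mathcal Z$ span the irreducible module $\Lambda^2W$. Consequently no nonzero 2-form, and no nonzero linear form in $x$, vanishes identically on $\mathcal Z$.

**Lemma 2.** *We have $\mathcal P=\mathcal M\oplus\mathcal I$. The projection $\Pi$ onto $\mathcal M$ preserves bidegree and spinor parity, and commutes with $\mathfrak{so}(W)$ and $T$. The same holds for the scalar projection $\Pi^0$ onto $\mathcal M^0$ along $\mathcal I^0$. If a scalar polynomial $f$ does not vanish identically on $\mathcal Z$, then $\Pi(f\Phi)\ne0$ and $\Pi^0f\ne0$.*

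*Proof.* Choose a complex orthonormal basis of $W$, and a positive Hermitian product on spinors for which the basis vectors act by Hermitian matrices. In the Fischer product on polynomials, the adjoint of multiplication by a coordinate is the corresponding derivative. Then $D_x$ and $D_u$ are the adjoints of $c(x)$ and $c(u)$, so $\mathcal M=\mathcal I^\perp$ in each bidegree.

Both summands are graded and $\mathfrak{so}(W)$-invariant. Both are $T$-invariant, because
$$[D_x,T]=D_u,\quad [D_u,T]=0,\quad [T,c(u)]=c(x),\quad [T,c(x)]=0.$$
The scalar case is the same, using $[\partial_x^2,T]=2\partial_x\cdot\partial_u$, $[\partial_x\cdot\partial_u,T]=\partial_u^2$ and $[\partial_u^2,T]=0$.

On $\mathcal Z$ we have $\Pi^0f=f$. Also $c(x)c(u)$ annihilates $\mathcal I$ there, so
$$c(x)c(u)\,\Pi(f\Phi)=f\,c(x)c(u)\Phi\quad\text{on }\mathcal Z .$$
The factor $c(x)c(u)\Phi$ is not identically zero on $\mathcal Z$. Otherwise all of $\Lambda^2W$ would annihilate $\Phi$, although a product of two orthonormal vectors is invertible. Hence the right side is not identically zero. ∎

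The summands in Lemma 2 are defined by parallel operations, so $\Pi$ and $\Pi^0$ are parallel bundle maps on $C$.

**Lemma 3.** *Let $F\neq0$ be a parallel polynomial section of bidegree $(k,s)$ over a connected open subset of $C$, and put $F^E(u)=F(E,u)$. Then $F^E$ vanishes on no open set. If $TF=0$ and $F$ lies in $\mathcal M$ or $\mathcal M^0$, then $F^E$ satisfies the hypotheses of Lemma 1(a) or 1(b) respectively, with degree $k$.*

*The same holds for $\langle l,x\rangle^aF$, with degree $k+a$, if this function satisfies the defining equations of $\mathcal M$ or $\mathcal M^0$ and $TF=0$. Here $l$ is parallel, $a\in\mathbb C$, and the domain is simply connected with $\langle l,E\rangle\ne0$.*

*Proof.* By (6) and the Leibniz rule,
$$\hat\nabla_XF^E=(X\cdot\partial_xF)^E,$$
and $\partial_xF$ is again parallel. Thus the Dirac operator, the Clifford trace and $i_E$ act as $D_x$, $D_u$ and $T$. Likewise $\hat\Box$, the divergence and the trace act as $\partial_x^2$, $\partial_x\cdot\partial_u$ and $\partial_u^2$, up to nonzero constants.

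Iterating gives $\hat\nabla^kF^E=\partial_x^kF$, which vanishes nowhere. This proves the first claim. Finally $d\langle l,E\rangle=l$, so the same differentiation rule applies with the nowhere zero factor $\langle l,x\rangle^a$. ∎

### A. Rarita-Schwinger and Fierz-Pauli fields

**Theorem 1.** *For every $s\ge0$ there are smooth global solutions $\Psi_s$ of (3) and $h_s$ of (4), with*
$$m=\lambda(n+2s),\qquad \mu=4\lambda^2s(n+s-2).$$
*Neither field vanishes on any open set. Both are universal polynomials of degree $s$ in $(V,B)$, and $\Psi_s$ is linear in $\psi$.*

***The construction***: The polynomial $f=\omega(x,u)^s$ is parallel, has bidegree $(s,s)$ and satisfies $Tf=0$. It is nonzero on $\mathcal Z$ because $\omega\ne0$. Put
$$(\Psi_s,0)=\Pi\big(\omega(x,u)^s\,\Phi\big)\big|_{x=\nu},\qquad h_s=\Pi^0\big(\omega(x,u)^s\big)\big|_{x=\nu},\qquad u\in TM. \tag{7}$$
By Lemma 2, both projections are parallel, nonzero and annihilated by $T$. Lemmas 3 and 1, with $k=s$, give the equations and the nonvanishing. In an orthonormal frame containing $\nu$, the projections are fixed linear maps and $\omega$ has components $V$ and $2\lambda B$. This gives the polynomial form. ∎

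If $M$ is Einstein, $\hat R$ is its Weyl tensor. It annihilates $E$ and all parallel sections, hence also $h_s$. So $h_s$ is an eigentensor of the Lichnerowicz Laplacian as well, and it solves the curvature-coupled Fierz-Pauli system of [2] for a suitable mass.

### B. Spin 3/2 and the vanishing trace constraint

The field proposed in [3] is $\Psi_{\rm I}-\Psi_{\rm II}$, where
$$\Psi_{\rm I}(Y)=\sum_aV_a(Y)\psi_a,\qquad \Psi_{\rm II}(Y)=-\sum_a(i_YB_a).\psi_a,$$
and each triple $(\psi_a,V_a,B_a)$ satisfies (1) and (2). The constraint says that $\chi=\sum_aV_a.\psi_a$ is zero. Using $V.Y=2V(Y)-Y.V$, we find
$$\nabla_Y\chi+\lambda Y.\chi=2\lambda\,(\Psi_{\rm I}-\Psi_{\rm II})(Y). \tag{8}$$
Therefore *the constraint forces $\Psi_{\rm I}-\Psi_{\rm II}$ to vanish identically*. The equation with mass $-\lambda n$ obtained in [3] holds, but only for the zero field.

***The construction***: For $s=1$, the projection in (7) is
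$$\Big[\omega(x,u)+\frac{c(x)c(i_u\omega)-c(u)c(i_x\omega)}{n-1}-\frac{[c(x),c(u)]\,c(\omega)}{n(n-1)}\Big]\Phi. \tag{9}$$
To check this, apply $D_u$ to $\omega(x,u)$ and to the two numerators. The results are
$$c(i_x\omega),\qquad (1-n)c(i_x\omega)-2c(x)c(\omega),\qquad -2n\,c(x)c(\omega),$$
so $D_u$ annihilates (9). By antisymmetry in $x$ and $u$, so does $D_x$. The correction terms lie in $\mathcal I$, which proves the claim.

Now set $x=\nu$ and $u=\hat Y$. Using $c(\nu)c(\hat Y)(\phi,0)=2\varepsilon\lambda(Y.\phi,0)$ and $c(\omega)\Phi=2\lambda((V+B).\psi,0)$, we obtain
$$n(n-1)\Psi_1(Y)=n(n-2)V(Y)\psi-n\,(i_YB).\psi-(n-2)\,Y.V.\psi+2\,Y.B.\psi. \tag{10}$$
By Theorem 1 this is a nonzero Rarita-Schwinger field of mass $\lambda(n+2)$. It needs only one Killing spinor and no constraint. In particular, existence does not depend on the dimensions in which the constraint can be solved.

### C. Riemannian manifolds

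Let $M$ be complete, simply connected and Riemannian, with positive scalar curvature and a Killing spinor. By Bär's classification [11], one of the following holds:

- $M$ is a round sphere or is Sasaki-Einstein;
- $n=6$ and the cone has holonomy $G_2$;
- $n=7$ and the cone has holonomy $\mathrm{Spin}(7)$.

In the first case the cone has a nonzero parallel 2-form, so Theorem 1 applies. The other two cases show that assumption (2) cannot be omitted.

**Proposition.** *In the last two cases, every solution of (3) or (4) with $s\geq1$ that is a covariant algebraic expression in the Killing spinors is zero.*

*Proof.* Such a field is invariant at each point under the group $K$ that fixes all Killing spinors. This group is $SU(3)$ for $n=6$ and $G_2$ for $n=7$, and it acts transitively on the unit sphere. An invariant trace-free symmetric tensor is thus a harmonic homogeneous polynomial that is constant on the sphere. It vanishes for $s\ge1$.

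The stabiliser in $K$ of a unit vector $u$ is $SU(2)$ or $SU(3)$ respectively. Its fixed spinors form a space of dimension four or two, so they are exactly the spinors $\phi_1+u.\phi_2$ with $\phi_1,\phi_2$ fixed by $K$. By transitivity, an invariant $\Psi$ has this form on the whole unit sphere, with constant $\phi_i$.

Homogeneity gives $\Psi(u)=|u|^s\phi_1$ for even $s$, and $\Psi(u)=|u|^{s-1}u.\phi_2$ for odd $s$. For $s\ge1$, both are $u$ times a polynomial, in the Clifford sense. A field with zero Clifford trace is Fischer-orthogonal to all such polynomials, so $\Psi=0$. ∎

## IV. FIELDS OF ARBITRARY MASS

We return to the general setting of Section II. Theorem 1 gives one mass for each spin. Locally, this restriction disappears.

**Theorem 2.** *Every point of a dense open subset of $M$ has a neighbourhood $U$ with the following property. For every $s\ge0$ and every $m\in\mathbb C$, the solutions of (3) on $U$ form an infinite-dimensional space. If $M$ is Einstein, the same holds for (4), for every $s\ge0$ and every $\mu\in\mathbb C$.*

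Every $m$ and every $\mu$ occurs in Lemma 1 for some $k\in\mathbb C$. It therefore suffices to produce, for each $k$, infinitely many fields of degree $k$ on the cone whose restrictions are independent.

We use two consequences of (6).

1. If $\mathcal N\ne0$ is a parallel subbundle of $TC\otimes\mathbb C$, then $E\notin\mathcal N^\perp$ on a dense open set, which is a union of rays. Indeed, if $E\in\mathcal N^\perp$ on an open set, then $X=\hat\nabla_XE\in\mathcal N^\perp$ for every $X$.
2. If the curvature maps a parallel subbundle into a parallel line, that subbundle is flat. Indeed, $\langle\hat R(X,Y)v,E\rangle=0$ for all $v$, and fact 1 applies to the line.

**Lemma 4.** *At least one of the following holds.*

*(R) There is a real parallel totally null subbundle $\mathcal N$ of rank at least two.*

*(C) There is a complex parallel totally null subbundle $\mathcal N$ of rank at least two, with $\mathcal N\cap\bar{\mathcal N}=0$ and $\mathcal N\oplus\bar{\mathcal N}$ nondegenerate.*

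*(P) There is a flat parallel complex subbundle of rank two that contains a parallel null line.*

*Proof.* Taking a real or imaginary part, we may assume that $\omega$ is real and nonzero. Let $J$ be the corresponding skew endomorphism. Its generalised eigenbundles $L_\kappa$ are parallel. The bundles $L_\kappa$ and $L_{\kappa'}$ are orthogonal unless $\kappa+\kappa'=0$, in which case they are dually paired.

Suppose $J$ has an eigenvalue $\kappa\ne0$.

- If $L_\kappa$ has rank one, the null lines $L_{\pm\kappa}$ are flat by fact 2. This gives (P).
- If its rank is at least two and $\operatorname{Re}\kappa\ne0$, then $L_\kappa+L_{\bar\kappa}$ gives (R).
- If its rank is at least two and $\operatorname{Re}\kappa=0$, then $L_\kappa$ gives (C).

Suppose instead that $J$ is nilpotent. The bundle $I=\operatorname{im}J\cap\ker J$ is real, parallel, totally null and nonzero. If its rank is at least two, we have (R).

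Otherwise $J$ has exactly one Jordan block of size $b\ge2$. A skew endomorphism has even rank, so $b\ge3$. Then $A=\operatorname{im}J^{b-2}$ is parallel of rank two, with $JA=I=A\cap\ker J$. The line $I$ is flat by fact 2. Since the curvature commutes with $J$, we get $J\hat RA=\hat RI=0$, and so $\hat RA\subset I$. By fact 2, $A$ is flat, which gives (P). ∎

### A. Null distributions

In cases (R) and (C), consider a point of $M$ at which $E\notin\mathcal N^\perp$. Near it there are functions $z,w_2,\dots,w_q$ whose differentials form a frame of $\mathcal N$, with
$$z\ne0,\qquad Ez=z,\qquad Ew_i=0. \tag{11}$$

In case (R), the distribution $\mathcal N^\perp$ is parallel, hence integrable, and $E$ preserves it by (6). So $E$ projects to a nonzero vector field on the local leaf space. Straighten this field to $\partial_\tau$ in coordinates $(\tau,w_2,\dots,w_q)$, and put $z=e^\tau$.

In case (C), the local de Rham-Wu theorem [18] splits $C$ as a product, with one factor tangent to the real part of $\mathcal N\oplus\bar{\mathcal N}$. This factor is pseudo-Kähler, with $(1,0)$-forms $\mathcal N$. By (6), the component of $E$ along it is a real holomorphic vector field on the factor. Holomorphic straightening gives (11).

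If $df\in\mathcal N$, the Hessian of $f$ is symmetric and has one slot in $\mathcal N$, so it lies in $\mathcal N\otimes\mathcal N$. Thus $f$ and $df$ are both parallel along $\mathcal N^\perp$. Moreover, (11) shows that $dz$ has degree $0$ and each $dw_i$ has degree $-1$.

***The construction***: Let $p\geq0$ be the largest integer for which some Clifford product of $p$ vectors of $\mathcal N$ does not annihilate $\Phi$. It is independent of the point, since $\mathcal N$ and $\Phi$ are parallel. Apply to $\Phi$ a product of $p$ of the forms $dz,dw_i$, chosen so that the result $\eta$ is nonzero near our point.

The spinor $\eta$ has a definite parity and degree, and it is parallel along $\mathcal N^\perp$. By maximality of $p$, it is annihilated by $\mathcal N$. With $w=w_2$, put
$$\hat h=z^aw^j(dw)^s,\qquad \hat\Psi=\hat h\otimes\eta,\qquad a\in\mathbb C,\quad j=0,1,2,\dots \tag{12}$$

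These fields are tangent, since $Ew=0$. Their degrees do not depend on $j$ and can be given any value by the choice of $a$. The Clifford trace of $\hat\Psi$ vanishes because $c(dw)\eta=0$.

Both fields are parallel along $\mathcal N^\perp$, so the derivative index of $\hat\nabla\hat\Psi$ lies in $\mathcal N$. The spinors annihilated by $\mathcal N$ form a parallel subbundle, which contains the values of $\hat\Psi$ and hence those of its derivatives. The Dirac operator therefore annihilates $\hat\Psi$.

All indices of $\hat h$ and $\hat\nabla\hat h$ lie in $\mathcal N$, so $\hat h$ is trace free and divergence free. If $M$ is Einstein, $C$ is Ricci flat. Then $\hat\Box z=\hat\Box w=0$, because the Hessians lie in $\mathcal N\otimes\mathcal N$, and $\hat\Box\,dw=d\,\hat\Box w=0$. Every cross term in $\hat\Box\hat h$ contracts two indices in $\mathcal N$ and vanishes. Hence $\hat\Box\hat h=0$.

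Since $dw$ is nonzero on $TM$, the restrictions of (12) for different $j$ are linearly independent. Lemma 1 now proves Theorem 2 in cases (R) and (C).

### B. Parallel vectors

In case (P), consider a point at which $E$ is not orthogonal to the null line. Over a small simply connected neighbourhood $U$, there are independent parallel complex vector fields $l$ and $t$ on the cone, with $\langle l,l\rangle=0$ and $\langle l,E\rangle\ne0$. Put
$$z=\langle l,x\rangle,\qquad y=\langle t,x\rangle,\qquad f=z\langle t,u\rangle-y\langle l,u\rangle .$$
We first construct polynomial solutions of large integer degree, and then pass to arbitrary degree.

***The construction***: Fix $s$ and an integer $N\ge0$, and put $d=4s+2N+1$. For integers $k\ge d$ and $0\le j\le N$, define
$$F_{k,j}=\Pi\big(z^{k-s-j}y^jf^s\,\Phi\big). \tag{13}$$
These sections are parallel, even and of bidegree $(k,s)$. They lie in $\mathcal M$ and are annihilated by $T$.

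They are also linearly independent for fixed $k$. A nontrivial combination of the polynomials $z^{k-s-j}y^jf^s$ is a product of $f^s$ and nonzero linear forms in $x$. It is therefore nonzero on $\mathcal Z$, and Lemma 2 applies.

We claim that *$F_{k,j}$ is divisible by $z^{k-d}$*. At a point, choose a null vector $l'$ with $\langle l,l'\rangle=1$, and grade $\mathcal P$ by the boost in the plane of $l$ and $l'$. Among the adapted coordinates of $x$, the coordinate $z$ has weight $1$, the coordinate $\langle l',x\rangle$ has weight $-1$, and the others have weight $0$. The same holds for $u$, and spinors have weights $\pm\frac12$.

The polynomial $y^jf^s$ has total degree $j+2s$. So every weight in the argument of $\Pi$ in (13) is at least
$$(k-s-j)-(j+2s)-\tfrac12 .$$
Since $\Pi$ commutes with the boost, the same bound holds for $F_{k,j}$. On the other hand, a monomial of degree $s$ in $u$ that contains exactly $e$ factors $z$ has weight at most $e+s+\frac12$. Therefore $e\ge k-4s-2j-1\ge k-d$, as claimed.

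Let $\mathcal Q$ be the finite-dimensional space of even parallel polynomial sections of bidegree $(d,s)$ on the cone over $U$. For $G\in\mathcal Q$ and $a\in\mathbb C$, the function $z^aG$ is annihilated by $D_x$, $D_u$ and $T$ exactly when
$$zD_xG+a\,c(l)G=0,\qquad D_uG=0,\qquad TG=0. \tag{14}$$
This is a finite linear system for $G$, with coefficients affine in $a$.

For every integer $a\ge0$ it has the $N+1$ independent solutions $G=z^{-a}F_{a+d,j}$. Hence all its minors of order $\dim\mathcal Q-N$ vanish at every such integer. These minors are polynomials in $a$, so they vanish identically. Thus (14) has at least $N+1$ independent solutions for **every** $a\in\mathbb C$.

Given $k\in\mathbb C$, take $a=k-d$. By Lemma 3, we obtain $N+1$ independent fields of degree $k$ that satisfy Lemma 1(a). A tangent field of fixed degree is determined by its restriction to $U$, so the restrictions are independent too. Since $N$ is arbitrary and $U$ does not depend on it, the solution space is infinite-dimensional.

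For (4), repeat the argument with $\Pi^0$ and without $\Phi$. System (14) is replaced by
$$z\,\partial_x^2G+2a\,l\cdot\partial_xG=0,\qquad z\,\partial_x\cdot\partial_uG+a\,l\cdot\partial_uG=0,\qquad \partial_u^2G=0,\qquad TG=0,$$
which is again affine in $a$. This completes the proof of Theorem 2. ∎

By Section II, both theorems hold on every Lorentzian spin manifold of dimension at least four with negative scalar curvature and a Killing spinor. By Section III C, they also hold on every complete simply connected Sasaki-Einstein manifold of dimension at least five. Theorem 2 concerns the minimally coupled systems (3) and (4). It does not assert that arbitrary Cauchy data can be propagated, and in that sense the obstructions of [1, 2] remain.
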